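# A short proof of Gibbs dynamics for the weakly dispersive cubic NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Wang proved that, for every $\alpha>1$, the Galerkin approximations of the cubic fractional Schrödinger equation on the circle converge for Gibbs-distributed data, and that the limit defines a global flow preserving the Gibbs measure. We derive both statements from Gronwall's inequality and one moment bound, without any dispersive estimate. In a separate section we show that the smooth solutions of the untruncated equation converge to the same limit. This answers a question of Sun and Tzvetkov in its original form.

## 1. Introduction

### Setting

Give $\mathbb T=\mathbb R/2\pi\mathbb Z$ the measure $dx/2\pi$. Write $f=\sum_k f_ke^{ikx}$, $\|f\|_p=\|f\|_{L^p(\mathbb T)}$ and $\langle k\rangle=(1+k^2)^{1/2}$. Fix $\alpha>1$ and put $s_*=(\alpha-1)/2$. We study

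$$
i\partial_tu-|D|^\alpha u=F(u),\qquad F(u)=\big(|u|^2-\kappa\|u\|_2^2\big)u, \tag{1}
$$

where $|D|^\alpha$ is the Fourier multiplier $|k|^\alpha$. The value $\kappa=0$ gives the defocusing cubic equation, and $\kappa=2$ gives its renormalized form in [LW]. We treat both.

Let $g_k$ be independent standard complex Gaussians, with $\mathbb E|g_k|^2=1$, and set

$$
\phi=\sum_{k\in\mathbb Z}\frac{g_k}{\sqrt{1+|k|^\alpha}}\,e^{ikx}.
$$

Let $\mu$ be the law of $\phi$ on $L^2$. The Gibbs measure is $d\rho=Z^{-1}e^{-\frac12\|u\|_4^4}\,d\mu$. (With the convention $\mathbb E|g_k|^2=1/\beta$, the weight becomes $e^{-\frac\beta2\|u\|_4^4}$ and the proofs are unchanged.)

For an integer $N\ge1$, let $\Pi_N$ project onto the frequencies $\langle k\rangle\le N$, that is, $|k|<N$. The Galerkin approximation $u_N$ solves

$$
i\partial_tu_N-|D|^\alpha u_N=\Pi_NF(u_N),\qquad u_N(0)=\Pi_N\phi. \tag{2}
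$$

This ODE conserves $\|u_N\|_2$, so its solution is global.

Put $S(t)=e^{-it|D|^\alpha}$. A *solution* of (1) on an interval $I\ni0$ means a function $u\in C(I;L^2)$ such that $\|u(t)\|_\infty^2$ is locally integrable on $I$ and

$$
u(t)=S(t)u(0)-i\int_0^tS(t-\tau)F(u(\tau))\,d\tau .
$$

The integral converges in $L^2$, and $u$ satisfies (1) in the sense of distributions. We write $C_TY=C([-T,T];Y)$ and $L^q_TY=L^q([-T,T];Y)$.

### Previous results

Bourgain [B1] constructed the invariant Gibbs flow for $\alpha=2$. Demirbas [D] treated $\alpha>4/3$. Sun and Tzvetkov reached $\alpha>6/5$ in [ST1] and $\alpha>(31-\sqrt{233})/14\approx1.124$ in [ST2].

Liang and Wang covered all $\alpha>1$. Their main theorem [LW, Theorem 1.2] states that, for small $T$ and outside an event of probability at most $C_\theta e^{-T^{-\theta}}$, the dyadic sequence $u_N$ converges to a solution of the equation in $C_TH^\sigma$ for all $\sigma<s_*$. The proof uses the random averaging operators of Deng, Nahmod and Yue [DNY], random tensor estimates, lattice counting and an induction on scales. Their Theorem 1.6 adds almost sure global well-posedness, the group property and invariance of $\rho$. For its proof they refer to the globalization argument of [DNY].

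For convergence alone, a simpler route was already available. Sun and Tzvetkov [ST1, Theorem 3] proved almost sure convergence of $u_N$ and preservation of the law $\rho$ for all $\alpha>1$. After a gauge transform this gives the convergence statement above. They used the method of Bourgain and Bulut [BB1, BB2], which transports large deviation bounds by the invariant Galerkin measure and iterates a difference estimate over short time intervals. They point out that they do not know how to obtain the flow property by this method.

### Results

**Theorem 1.** *Let $\alpha>1$.*

*(a) Two solutions of (1) on the same interval with the same initial value coincide.*

*(b) Almost surely there is a global solution $u$ with $u(0)=\phi$, and*
$$
u_{2^j}\to u\quad\text{in }C_TH^\sigma\cap L^4_TL^\infty\qquad\text{for all }T>0,\ \sigma<s_* .
$$

*(c) The set $\Sigma\subset L^2$ of data that have a global solution is Borel, and $\rho(\Sigma)=1$. The solution maps $\Phi_t$ are Borel bijections of $\Sigma$, satisfy $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$, and preserve $\rho$.*

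Part (b) contains [LW, Theorem 1.2], with arbitrary $T$ and an exceptional event of probability zero. The three parts together contain [LW, Theorem 1.6].

Section 2 is the entire proof. It keeps the Bourgain–Bulut idea of comparing two Galerkin solutions using bounds that come from invariance. Related $L^2$ Gronwall arguments appear in [B2, BS]. There are two simplifications.

1. **One finite moment suffices.** At scale $2^j$ the truncation error is $2^{-sj}$, so the Gronwall exponent only has to be $o(j)$. One series with finite expectation gives this. No large deviation estimate or subdivision of time is needed.
2. **The same estimate gives convergence in a uniqueness class.** This class is invariant under time translation, so the flow property is immediate. No local well-posedness theory, ansatz or globalization argument is needed.

We do not recover the random averaging decomposition of $u$, which is part of the proof in [LW] but not of the two theorems.

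Sun and Tzvetkov [ST2, Question 1.1] asked for the flow property and also for the convergence of a different approximation. Let $v_N$ be the smooth solution of the *untruncated* equation (1) with $v_N(0)=\Pi_N\phi$. It is global, because mass and energy control its norm in $H^{\alpha/2}\subset L^\infty$.

**Theorem 2.** *Let $\alpha>1$. Almost surely, for every $T>0$, as $N\to\infty$ through all integers:*

*(a) $u_N\to u$ in $C_TH^\sigma$ for all $\sigma<s_*$;*

*(b) $v_N-u_N\to0$ in $C_TH^\sigma$ for all $\sigma<\alpha/2$.*

*In particular, $v_N\to u$ in $C_TH^\sigma$ for all $\sigma<s_*$.*

Convergence of $v_N$ is proved in [ST2] for $\alpha>(31-\sqrt{233})/14$. In the remaining range, independence of the approximation is asserted in [LW, Remark 1.4], but I know of no written proof. Theorem 2 is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

Fix $T\in\mathbb N$, $0<s<s_*$, and $p\ge4$ with $sp>1$. Constants may depend on $\alpha,T,s,p$, but not on $N$. Put
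$$
\|f\|_X=\|\langle D\rangle^sf\|_p\ \ge\ \|f\|_{H^s}.
$$

Besides Gronwall's inequality and Liouville's theorem, we use three textbook facts.

- Sobolev embedding: $X\subset C^\eta(\mathbb T)$ for some $\eta\in(0,\frac12]$.
- The product estimate $\|fg\|_{H^r}\le C_r(\|f\|_\infty\|g\|_{H^r}+\|g\|_\infty\|f\|_{H^r})$ for $r\ge0$. See [T, Lemma A.8]; the periodic case follows by localization.
- M. Riesz's theorem: $\Pi_Nf\to f$ in $L^4$ for every $f\in L^4$.

Hölder's inequality and the product estimate give

$$
\begin{aligned}
\|F(f)-F(g)\|_2&\le C\big(\|f\|_\infty^2+\|g\|_\infty^2\big)\|f-g\|_2,\\
\|F(f)\|_{H^r}&\le C_r\|f\|_\infty^2\|f\|_{H^r}.
\end{aligned} \tag{3}
$$

Comparing $f(x)$ with its mean over $[x,x+h]$ gives $|f(x)|\le Ch^{-1/2}\|f\|_2+Ch^\eta\|f\|_X$ for $0<h\le1$. The choice $h=\|f\|_2/\|f\|_X$ yields

$$
\|f\|_\infty\le C\|f\|_2^{\eta}\,\|f\|_X^{1-\eta}\le C\|f\|_X. \tag{4}
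$$

### Step 1. Gronwall's inequality and uniqueness

Let $I\ni0$ be a compact interval, and let $P$ be the identity or one of the projections $\Pi_M$. Suppose that $u,v\in C(I;L^2)\cap L^2(I;L^\infty)$ satisfy

$$
v(t)-u(t)=e(t)-i\int_0^tS(t-\tau)P\big(F(v)-F(u)\big)\,d\tau .
$$

Since $S(t)$ is unitary on $L^2$, (3) and Gronwall's inequality give

$$
\sup_I\|v-u\|_2\le\sup_I\|e\|_2\cdot\exp\Big(C\int_I\big(\|u\|_\infty^2+\|v\|_\infty^2\big)\,dt\Big). \tag{5}
$$

For two solutions of (1), $e(t)=S(t)(v(0)-u(0))$. This proves (a).

Next define
$$
A_N=\int_{-T}^T\|u_N\|_\infty^2\,dt,\qquad b_N=\|u_N\|_{L^4_TX}.
$$
By (4), $A_N\le Cb_N^2$. For $M\ge N$, apply (5) to $u_N$ and $u_M$, with $P=\Pi_M$ and

$$
e(t)=(\Pi_M-\Pi_N)\Big(S(t)\phi-i\int_0^tS(t-\tau)F(u_N)\,d\tau\Big).
$$

We have $\|(\Pi_M-\Pi_N)f\|_2\le N^{-s}\|f\|_{H^s}$, and $\|F(f)\|_{H^s}\le C\|f\|_X^3$ by (3) and (4). Hence

$$
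\|u_M-u_N\|_{C_TL^2}\le CN^{-s}\big(\|\phi\|_{H^s}+b_N^3\big)\,e^{C(A_N+A_M)}. \tag{6}
$$

### Step 2. One expectation

For each $x$, the variable $\langle D\rangle^s\Pi_N\phi(x)$ is a centered Gaussian. Its variance is at most $\sum_k\langle k\rangle^{2s}/(1+|k|^\alpha)$, which is finite because $s<s_*$. Integrating its $p$-th moment in $x$ gives

$$
\sup_N\mathbb E\|\Pi_N\phi\|_X^p<\infty. \tag{7}
$$

The same computation applies to $\phi$, so $\phi\in X\subset H^s\cap L^4$ almost surely. By Riesz's theorem, almost surely

$$
W_N:=e^{-\frac12\|\Pi_N\phi\|_4^4}\ \longrightarrow\ W:=e^{-\frac12\|\phi\|_4^4}>0. \tag{8}
$$

Let $H(f)=\sum_k|k|^\alpha|f_k|^2+\frac12\|f\|_4^4$. Equation (2) is the Hamiltonian system
$$
i\dot f_k=\partial_{\bar f_k}\big(H(f)-\tfrac\kappa2\|f\|_2^4\big),\qquad |k|<N.
$$
It conserves $\|f\|_2$ and $H$, and it preserves Lebesgue measure by Liouville's theorem. It therefore preserves $e^{-H(f)-\|f\|_2^2}\,df$. Up to a constant factor, this measure is the law of $\Pi_N\phi$ weighted by $W_N$. Thus, for every Borel function $G\ge0$ and every $t$,

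$$
\mathbb E\big[W_NG(u_N(t))\big]=\mathbb E\big[W_NG(\Pi_N\phi)\big]\le\mathbb E\,G(\Pi_N\phi). \tag{9}
$$

Take $G=\|\cdot\|_X^4$. By Tonelli's theorem and (7),

$$
\mathbb E\sum_{j\ge1}\frac{W_{2^j}\,b_{2^j}^4}{j^2}\le2T\sum_{j\ge1}\frac{\mathbb E\|\Pi_{2^j}\phi\|_X^4}{j^2}<\infty .
$$

So the terms of the random series tend to zero almost surely. In view of (8),

$$
b_{2^j}^2=o(j)\qquad\text{almost surely.} \tag{10}
$$

### Step 3. Convergence

Fix an outcome for which $\phi\in X$ and (10) holds. Put $w_j=u_{2^{j+1}}-u_{2^j}$. By (6) and (10),

$$
\|w_j\|_{C_TL^2}\le2^{-sj+o(j)}.
$$

The frequencies of $w_j$ satisfy $\langle k\rangle\le2^{j+1}$. Hence, for $0\le\sigma<s$,
$$
\|w_j\|_{C_TH^\sigma}\le2^{-(s-\sigma)j+o(j)}.
$$
Also, by (4),
$$
\|w_j\|_{L^4_TL^\infty}\le C\|w_j\|_{C_TL^2}^\eta\,(b_{2^j}+b_{2^{j+1}})^{1-\eta}\le2^{-\eta sj+o(j)}.
$$

Both bounds are summable, so $u_{2^j}$ converges to a limit $u$ in $C_TH^\sigma\cap L^4_TL^\infty$. By (3), $F(u_{2^j})\to F(u)$ in $L^1_TL^2$. By dominated convergence, $\Pi_{2^j}F(u)\to F(u)$ in the same space. We may therefore pass to the limit in the Duhamel formula for (2), and $u$ is a solution with $u(0)=\phi$.

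Letting $T$ run through $\mathbb N$ and $s$ through a sequence increasing to $s_*$ proves (b).

### Step 4. The flow and its invariant measure

A time translate of a global solution is a global solution. Hence $\Phi_t\Sigma\subset\Sigma$, and (a) gives $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$. In particular $\Phi_t$ is a bijection with inverse $\Phi_{-t}$.

For measurability, let $\Sigma_{T,R}$ be the set of data that have a solution on $[-T,T]$ with $\|u\|_{L^2_TL^\infty}\le R$. By (5), the solution map $\Sigma_{T,R}\to C_TL^2$ is Lipschitz. If a sequence in $\Sigma_{T,R}$ converges in $L^2$, the corresponding solutions thus converge in $C_TL^2$. Their limit obeys the same bound by Fatou's lemma, and it is a solution by (3). So $\Sigma_{T,R}$ is closed. By (a),
$$
\Sigma=\bigcap_{T\in\mathbb N}\ \bigcup_{R\in\mathbb N}\Sigma_{T,R},
$$
so $\Sigma$ and $\Phi_t$ are Borel. By (b), $\mu(\Sigma)=\rho(\Sigma)=1$.

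Finally, let $G\ge0$ be bounded and continuous on $L^2$, and let $N=2^j\to\infty$ in the equality in (9). By (8), (b) and dominated convergence,
$$
\mathbb E[W\,G(\Phi_t\phi)]=\mathbb E[W\,G(\phi)].
$$
Thus $\Phi_t$ preserves $\rho$. This completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. Proof of Theorem 2

We keep the notation of Section 2 and use two more standard facts about Gaussians [J, Theorems 1.28 and 5.10].

- Wick's formula: the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings, of the products of the expectations of the pairs.
- Equivalence of moments: a polynomial $Y$ of degree at most $n$ in Gaussian variables satisfies $(\mathbb E|Y|^q)^{1/q}\le C_{n,q}(\mathbb E|Y|^2)^{1/2}$ for $2\le q<\infty$.

### 3.1. The full Galerkin sequence

For $q\ge p$ we have $\|f\|_X\le\|\langle D\rangle^sf\|_q$. The computation behind (7) therefore gives

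$$
\mathbb E\|\Pi_N\phi\|_X^q\le(C_0q)^{q/2}, \tag{11}
$$

with $C_0$ independent of $q$ and $N$. Put $q_N=p+\log N$. By (9), the series

$$
\sum_NN^{-2}(C_0q_N)^{-q_N/2}\,W_N\int_{-T}^T\|u_N\|_X^{q_N}\,dt
$$

has finite expectation. By (8) and Hölder's inequality, almost surely, for large $N$,
$$
b_N\le CN^{2/q_N}\sqrt{q_N}\le C\sqrt{\log N}.
$$
Then (4) and conservation of mass give

$$
A_N\le C\|\phi\|_2^{2\eta}\,b_N^{2-2\eta}=o(\log N). \tag{12}
$$

For $0\le\sigma<s$, estimate (6) now yields
$$
\max_{2^j\le M\le2^{j+1}}\|u_M-u_{2^j}\|_{C_TH^\sigma}\le2^{-(s-\sigma)j+o(j)}.
$$
This proves Theorem 2(a).

Passing from $\kappa=0$ to $\kappa=2$ multiplies both $u_N$ and $v_N$ by $e^{2it\|\Pi_N\phi\|_2^2}$. For part (b) we may therefore assume $\kappa=0$.

### 3.2. The truncation error

The term discarded by the Galerkin scheme has Duhamel integral

$$
z_N(t)=-i\int_0^tS(t-\tau)(1-\Pi_N)F(u_N(\tau))\,d\tau .
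$$

**Proposition 3.** *Almost surely, $\|z_N\|_{C_TL^2}\le N^{-\alpha/2+o(1)}$.*

This is the only place where dispersion is used. We integrate by parts once in time, a standard normal form step (see [EGT] for this equation). Every resulting term is a polynomial in $u_N$ at a single time, so (9) reduces its estimate to a Gaussian computation.

*Proof.* Let $N$ be large. The frequencies of $z_N$ satisfy $N\le|k|<3N$. Fix such a $k$ and put $d=|k|-N+1$. The sums below run over triples with $k_1-k_2+k_3=k$ and $|k_i|<N$. Set

$$
\Psi=|k|^\alpha-|k_1|^\alpha+|k_2|^\alpha-|k_3|^\alpha .
$$

For $f=\Pi_Nf$ define

$$
\begin{aligned}
R_k(f)&=\sum_{|\Psi|<\sqrt d}f_{k_1}\bar f_{k_2}f_{k_3},\\
B_k(f)&=\sum_{|\Psi|\ge\sqrt d}\Psi^{-1}f_{k_1}\bar f_{k_2}f_{k_3},\\
Q_k(f)&=\sum_{|\Psi|\ge\sqrt d}\Psi^{-1}\Big(F(f)_{k_1}\bar f_{k_2}f_{k_3}-f_{k_1}\overline{F(f)_{k_2}}f_{k_3}+f_{k_1}\bar f_{k_2}F(f)_{k_3}\Big).
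\end{aligned}
$$

Equation (2) gives

$$
\frac d{dt}\Big(e^{it|k|^\alpha}B_k(u_N)\Big)=ie^{it|k|^\alpha}\Big(F(u_N)_k-R_k(u_N)-Q_k(u_N)\Big).
$$

Hence, for $|t|\le T$,

$$
|(z_N)_k(t)|\le|B_k(u_N(t))|+|B_k(u_N(0))|+\int_{-T}^T\big(|R_k(u_N)|+|Q_k(u_N)|\big)\,d\tau. \tag{13}
$$

We claim that, for $f=\Pi_N\phi$,

$$
\mathbb E|R_k(f)|^2+\mathbb E|B_k(f)|^2+\mathbb E|Q_k(f)|^2\le\frac{CN^{-\alpha}}d. \tag{14}
$$

*The term $R_k$.* Put $\ell=k-k_1=k_3-k_2$ and $\ell'=k-k_3=k_1-k_2$. These two integers determine the triple, and $d\le|\ell|,|\ell'|\le4N$. The derivative of $|\xi|^\alpha$ is locally absolutely continuous, so

$$
\Psi=\alpha(\alpha-1)\,\ell\ell'\int_0^1\!\!\int_0^1|k-x\ell-y\ell'|^{\alpha-2}\,dx\,dy .
$$

For $0\le x,y\le\frac1{16}$ we have $N/2\le|k-x\ell-y\ell'|\le4N$. This gives the familiar bound (compare [ST1, Lemma 2.1])
$$
|\Psi|\ge c\,|\ell\ell'|\,N^{\alpha-2}.
$$

Thus $|\Psi|<\sqrt d$ forces $1\le|\ell|,|\ell'|\le CN^{2-\alpha}d^{-1/2}$. There are at most $CN^{4-2\alpha}/d$ such triples. Since $N^{2-\alpha}=o(N)$, each of them has $|k_1|,|k_2|,|k_3|\ge N/2$.

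Because $k_2\notin\{k_1,k_3\}$, the monomials $g_{k_1}\bar g_{k_2}g_{k_3}$ are orthogonal, apart from the symmetry $k_1\leftrightarrow k_3$. Therefore

$$
\mathbb E|R_k(f)|^2\le\frac{CN^{4-2\alpha}}d\,N^{-3\alpha}\le\frac{CN^{-\alpha}}d,
$$

where the last inequality uses $\alpha>1$.

*The terms $B_k$ and $Q_k$.* Every monomial in the variables $f_l,\bar f_l$ has nonnegative expectation. So the second moment of a polynomial in these variables can only increase when its coefficients are replaced by upper bounds for their moduli. Since $|\Psi|^{-1}\le d^{-1/2}$ in both sums,

$$
\mathbb E|B_k(f)|^2\le\frac1d\,\mathbb E\big|(|f|^2f)_k\big|^2,\qquad
\mathbb E|Q_k(f)|^2\le\frac9d\,\mathbb E\big|(|f|^4f)_k\big|^2 .
$$

Let $h=|f|^{2n}f$ with $n\in\{1,2\}$, and let $K(x)=\sum_{|l|<N}e^{ilx}/(1+|l|^\alpha)$. The function $K$ is real and even, and $K(0)\le C$. We have $\mathbb E[f(x)\overline{f(y)}]=K(x-y)$ and $\mathbb E[f(x)f(y)]=0$. By Wick's formula,

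$$
\mathbb E\big[h(x)\overline{h(y)}\big]=\sum_{r=1}^{2n+1}c_{n,r}\,K(0)^{2n+1-r}K(x-y)^r,
$$

with absolute constants $c_{n,r}$. The $k$-th Fourier coefficient of this function of $x-y$ equals $\mathbb E|h_k|^2$.

Since $\alpha>1$ and $\max(|l|,|k-l|)\ge|k|/2$, we have
$$
\sum_l\langle l\rangle^{-\alpha}\langle k-l\rangle^{-\alpha}\le C\langle k\rangle^{-\alpha}
$$
for every integer $k$. By induction, $|(K^r)_k|\le C_r\langle k\rangle^{-\alpha}$. So $\mathbb E|h_k|^2\le CN^{-\alpha}$, and (14) follows.

*Summation.* For $q\ge2$ write $[Y]_q=(\mathbb E[W_N|Y|^q])^{1/q}$. Apply Minkowski's inequality to (13). Then use (9), the equivalence of moments and (14). This gives $[(z_N)_k(t)]_q^2\le C_qN^{-\alpha}/d$. Summing over $k$,

$$
\big[\|z_N(t)\|_2\big]_q^2\le\sum_k\big[(z_N)_k(t)\big]_q^2\le C_qN^{-\alpha}\log N\qquad(|t|\le T).
$$

Let $\mathcal T_N=[-T,T]\cap N^{-1-\alpha}\mathbb Z$. Given $\varepsilon>0$, choose $q\ge2$ with $\varepsilon q>2+\alpha$. Summing over large $N$,

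$$
\mathbb E\sum_N\sum_{t\in\mathcal T_N}W_N\big(N^{\alpha/2-\varepsilon}\|z_N(t)\|_2\big)^q\le C_q\sum_NN^{1+\alpha-\varepsilon q}(\log N)^{q/2}<\infty .
$$

By (8), almost surely $\max_{t\in\mathcal T_N}\|z_N(t)\|_2\le N^{-\alpha/2+\varepsilon}$ for all large $N$.

Finally, $\|z_N(t)\|_2=\|S(-t)z_N(t)\|_2$ is Lipschitz in $t$, with constant at most
$$
\sup_t\|F(u_N)\|_2\le\sup_t\|u_N\|_\infty^2\|u_N\|_2\le2N\|\phi\|_2^3 .
$$
Passing from $\mathcal T_N$ to $[-T,T]$ thus costs at most $2N^{-\alpha}\|\phi\|_2^3$. Letting $\varepsilon\to0$ along a sequence proves the proposition. $\qquad\blacksquare$

### 3.3. Proof of Theorem 2(b)

Fix an outcome for which (12) and Proposition 3 hold. It suffices to treat $\frac12<\sigma<\frac\alpha2$. Choose an integer $m>\sigma$ so large that
$$
\delta:=\frac\alpha2\Big(1-\frac\sigma m\Big)-\sigma>0 .
$$

Let $T_N\in(0,T]$ be the largest time such that $\|v_N-u_N\|_\infty\le1$ on $I_N=[-T_N,T_N]$. By (12),
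$$
\int_{I_N}\big(\|u_N\|_\infty^2+\|v_N\|_\infty^2\big)\,dt=o(\log N).
$$

Subtracting the two Duhamel formulas gives
$$
v_N(t)-u_N(t)=z_N(t)-i\int_0^tS(t-\tau)\big(F(v_N)-F(u_N)\big)\,d\tau .
$$
So (5) and Proposition 3 yield
$$
\sup_{I_N}\|v_N-u_N\|_2\le N^{-\alpha/2+o(1)}.
$$

We also have $\|\Pi_N\phi\|_{H^m}\le N^m\|\phi\|_2$. The second bound in (3) and Gronwall's inequality then give
$$
\sup_{I_N}\big(\|u_N\|_{H^m}+\|v_N\|_{H^m}\big)\le N^{m+o(1)}.
$$

Interpolating between $L^2$ and $H^m$, we obtain
$$
\sup_{I_N}\|v_N-u_N\|_{H^\sigma}\le N^{-\delta+o(1)}.
$$

Since $H^\sigma\subset L^\infty$, it follows that $\|v_N-u_N\|_\infty\le\frac12$ on $I_N$ for large $N$. By continuity, $T_N=T$. The last display then proves Theorem 2(b). $\qquad\blacksquare$

## 4. The focusing sign

Theorem 1 also holds with $F$ replaced by $-F$, the case mentioned in [LW, Remark 1.7]. For any $L>0$, the measure $\rho$ is then replaced by
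$$
Z_L^{-1}\,\mathbf 1_{\{\|u\|_2\le L\}}\,e^{\frac12\|u\|_4^4}\,d\mu .
$$

To see this, take $W_N=\mathbf 1_{\{\|\Pi_N\phi\|_2\le L\}}\,e^{\frac12\|\Pi_N\phi\|_4^4}$. The equality in (9) holds for the same reason as before. The weights converge almost surely to $\mathbf 1_{\{\|\phi\|_2\le L\}}e^{\frac12\|\phi\|_4^4}$.

If $\|f\|_2\le L$, then (4) gives $\|f\|_4^4\le C_L\|f\|_X^{2-2\eta}$. By (11), $\sup_N\mathbb E\,e^{c\|\Pi_N\phi\|_X^2}<\infty$ for some $c>0$. Hence $\sup_N\mathbb E\,W_N^2<\infty$.

This bound replaces $W_N\le1$, through Cauchy–Schwarz in Step 2 and uniform integrability in Step 4. Steps 2 and 3 give (b) almost surely on $\{\|\phi\|_2\le L\}$ for every $L\in\mathbb N$, hence almost surely. The rest of the proof is unchanged.

## References

[B1] J. Bourgain, *Periodic nonlinear Schrödinger equation and invariant measures*, Comm. Math. Phys. 166 (1994), 1–26.

[B2] J. Bourgain, *Invariant measures for NLS in infinite volume*, Comm. Math. Phys. 210 (2000), 605–620.

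[BB1] J. Bourgain, A. Bulut, *Almost sure global well posedness for the radial nonlinear Schrödinger equation on the unit ball I: the 2D case*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014); arXiv:1309.4072.

[BB2] J. Bourgain, A. Bulut, *Almost sure global well-posedness for the radial nonlinear Schrödinger equation on the unit ball II: the 3D case*, J. Eur. Math. Soc. 16 (2014); arXiv:1302.5409.

[BS] B. Bringmann, G. Staffilani, *Invariant Gibbs measures for the one-dimensional quintic nonlinear Schrödinger equation in infinite volume*, arXiv:2505.22478.

[D] S. Demirbas, *Almost sure global well-posedness for fractional cubic Schrödinger equation on torus*, arXiv:1404.5270.

[DNY] Y. Deng, A. R. Nahmod, H. Yue, *Invariant Gibbs measures and global strong solutions for nonlinear Schrödinger equations in dimension two*, Ann. of Math. 200 (2024); arXiv:1910.08492.

[EGT] M. B. Erdoğan, T. B. Gürel, N. Tzirakis, *Smoothing for the fractional Schrödinger equation on the torus and the real line*, arXiv:1703.00946.

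[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[LW] R. Liang, Y. Wang, *Gibbs dynamics for fractional nonlinear Schrödinger equations with weak dispersion*, arXiv:2306.07645.

[ST1] C. Sun, N. Tzvetkov, *Gibbs measure dynamics for the fractional NLS*, SIAM J. Math. Anal. 52 (2020); corrected version, arXiv:1912.07303.

[ST2] C. Sun, N. Tzvetkov, *Refined probabilistic global well-posedness for the weakly dispersive NLS*, Nonlinear Anal. 213 (2021); arXiv:2010.13065.

[T] T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS Regional Conference Series in Mathematics 106, AMS, 2006.
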